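\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\sdot}{{s(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\begin{document}


\title[A short proof for fractional maximal operators]
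{A short proof of the fractional maximal theorem for variable Lebesgue
spaces over spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,d,\mu)$ be a space of homogeneous type and let $0\le\eta<1$.
Cruz-Uribe and Shukla proved that the fractional maximal operator
$M_\eta$ maps $\Lp(X)$ to $L^\qq(X)$, $1/\pp-1/\qq=\eta$, when $1/\pp$
is log-H\"older continuous and $1<p_-\le p_+\le1/\eta$. We give a short
proof, in which the theorem is deduced from the constant exponent
maximal theorem by averaging one elementary inequality between numbers.
Neither the space nor the function is decomposed, and unbounded
exponents need no separate argument. The same inequality gives the weak
type estimate at the endpoint $p_-=1$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fractional maximal operator
\[
 M_\eta f(x)=\sup_{B\ni x}\,\mu(B)^\eta\avgint_B|f|\,d\mu,
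 \qquad 0\le\eta<1,
\]
acting on the variable Lebesgue spaces $\Lp(X)$ over a space of
homogeneous type $(X,d,\mu)$. The supremum runs over balls, and $M=M_0$
is the Hardy--Littlewood maximal operator. General references for these
function spaces are \cite{CF,DHHR}.

On $\R^n$, the boundedness of $M$ for log-H\"older continuous exponents
is due to Diening \cite{D} and to Cruz-Uribe, Fiorenza and Neugebauer
\cite{CFN}. Unbounded exponents were treated in \cite{CDF,DHHMS}, and
the operator $M_\eta$ in \cite{CCF,CDF}. Adamowicz, Harjulehto and
H\"ast\"o \cite{AHH} extended the result for $M$ to unbounded
quasi-metric measure spaces. Cruz-Uribe and Shukla then obtained the
following theorem \cite[Theorem~1.1]{CS}, of which we give a new proof.
The notation is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:strong}
Suppose that $(X,d,\mu)$ is a space of homogeneous type, that
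$0\le\eta<1$, and that $\pp:X\to[1,\infty]$ satisfies $1/\pp\in LH$ and
$1<p_-\le p_+\le1/\eta$. Put $1/\qq=1/\pp-\eta$. Then
\[
 \|M_\eta f\|_\qq\le C\|f\|_\pp,\qquad f\in\Lp(X),
\]
with $C=C(\pp,\eta,X)$. When $\mu(X)<\infty$, it is enough to assume
$1/\pp\in LH_0$ in place of $1/\pp\in LH$.
\end{theorem}

The proof in \cite{CS} uses adjacent systems of dyadic cubes and a
Calder\'on--Zygmund decomposition. It estimates $f\chi_{\{|f|>1\}}$ and
$f\chi_{\{|f|\le1\}}$ by different methods, and has further cases
according to whether $q(x)$, or the limit of $\qq$ at infinity, is
finite. The shortest earlier route that we know has two steps. First,
Gorosito, Pradolini and Salinas \cite{GPS1,GPS2} reduce $M_\eta$ to $M$
by H\"older's inequality. Second, $M$ is bounded by means of a
Jensen-type inequality with an integrable error, the so-called key
estimate; see \cite[Theorem~4.2.4]{DHHR} and \cite{AHH,DS}. The work
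lies in the second step. The proofs of the key estimate known to us
again split $f$ into large and small parts, and the one in \cite{DHHR}
splits the small part once more, according to the sign of $p(x)-p(y)$.

We keep the H\"older step of \cite{GPS1}, and we replace the whole
second step by the single line \eqref{eq:chain}, which is then averaged
over a ball. Comparing a function with a level chosen in terms of its
average is a familiar device, used for instance by Futamura, Mizuta and
Shimomura \cite{FMS}. What is new here, as far as we know, is to add
the level to the function and to let it depend on both $x$ and $y$.
This places it in a range where the exponents at $x$ and at $y$ can be
interchanged, whatever the size of $f$, and so no cases arise. The
interchange is Lemma~\ref{lem:swap}. It merges Diening's estimate for
small balls \cite{D,AHH} with the usual estimate at infinity, and we
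prove it in full. Apart from a standard remark on measurability, the
only result quoted in the proof of Theorem~\ref{thm:strong} is the
boundedness of $M$ on $L^r(X)$ for constant $r>1$.

Recent work has concentrated on hypotheses weaker than log-H\"older
continuity; see \cite{ADK} for $\R^n$ and \cite{Sh} for spaces of
homogeneous type. In particular, Gon\c{c}alves, Oikari and Roberts
\cite{GOR} characterize the boundedness of $M$ on $\R^n$ when
$p_+<\infty$, and recover the log-H\"older theorem in that case. Their
argument goes through sparse domination and duality, neither of which
is needed here.

Together with the basic covering lemma, \eqref{eq:chain} also yields
the endpoint result \cite[Theorem~1.2]{CS}.

\begin{theorem}\label{thm:weak}
If the condition $p_->1$ in Theorem~\ref{thm:strong} is replaced by
$p_-=1$, then
\[
 \sup_{t>0}\,t\,\|\chi_{\{M_\eta f>t\}}\|_\qq\le C\|f\|_\pp,
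 \qquad f\in\Lp(X),
\]
with $C=C(\pp,\eta,X)$. Again $1/\pp\in LH_0$ is enough when
$\mu(X)<\infty$.
\end{theorem}

Section~\ref{sec:prelim} contains the definitions and two lemmas.
Theorem~\ref{thm:strong} is proved in Section~\ref{sec:strong}, and
Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

The letters $C$ and $c$ stand for positive constants that depend only on
the space, the exponents and $\eta$. Our conventions are $1/\infty=0$,
$1/0=\infty$ and $0^0=1$.

\section{Preliminary results}\label{sec:prelim}

\subsection*{Spaces of homogeneous type}

\begin{definition}
A quasi-metric on a set $X$ is a symmetric function
$d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and
satisfies $d(x,y)\le A_0(d(x,z)+d(z,y))$ for some $A_0\ge1$. Its balls
are the sets $B(z,R)=\{y:d(y,z)<R\}$. We call $(X,d,\mu)$ a space of
homogeneous type if $\mu$ is a measure on the $\sigma$-algebra
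generated by the balls and the open sets, and
\[
 0<\mu(B(z,2R))\le C_\mu\,\mu(B(z,R))<\infty,\qquad z\in X,\ R>0.
\]
\end{definition}

With $D=\log_2C_\mu$, iteration gives
\begin{equation}\label{eq:doubling}
 \mu(B(z,\lambda R))\le C_\mu\lambda^D\mu(B(z,R)),\qquad\lambda\ge1.
\end{equation}
Fix a base point $x_0\in X$, write $|x|=d(x,x_0)$, and set
\[
 w(x)=(e+|x|)^{-D-1}.
\]

\begin{lemma}\label{lem:geometry}
We have $0<w\le1$ and $w\in L^1(X)$. If $B$ is a ball of radius $R$ and
$x\in B$, then
\begin{equation}\label{eq:mass}
 \frac1{\mu(B)}\le C\Big(1+\frac{1+|x|}{R}\Big)^D.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ the set $\{2^k\le|x|<2^{k+1}\}$ has measure at most
$C2^{kD}$, and $w\le2^{-k(D+1)}$ on it. Hence $w\in L^1(X)$. If
$x\in B=B(z,R)$, then $B(x_0,1)\subset B\big(z,A_0^2(R+1+|x|)\big)$, and
\eqref{eq:mass} follows from \eqref{eq:doubling}.
\end{proof}

\subsection*{Maximal operators}

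We write $\avgint_B=\mu(B)^{-1}\int_B$. As usual we may assume that
balls are open, so that maximal functions are measurable. Indeed, $d$
is comparable to a quasi-metric with open balls \cite{MS}, and passing
to it preserves our hypotheses and changes $M_\eta f$ by at most a
constant factor. We shall use the classical maximal theorem in the
following form.

\begin{theorem}[{\cite[Chapitre III]{CW}}]\label{thm:HL}
If $1<r<\infty$ is constant, then $M$ is bounded on $L^r(X)$.
\end{theorem}

\subsection*{Variable Lebesgue spaces}

Let $\pp:X\to[1,\infty]$ be measurable, with essential infimum $p_-$ and
essential supremum $p_+$. Put
\[
 \rho_\pp(f)=\int_{\{p<\infty\}}|f(x)|^{p(x)}\,d\mu(x)
   +\|f\|_{L^\infty(\{p=\infty\})}
\]
and $\|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\}$. The space
$\Lp(X)$ consists of the measurable $f$ with $\|f\|_\pp<\infty$. Clearly
$\rho_\pp(f/\lambda)\le\rho_\pp(f)/\lambda$ for $\lambda\ge1$, so
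$\|f\|_\pp\le\max\{1,\rho_\pp(f)\}$. It follows that for any exponent
$\qq$ and any non-negative $G\in L^1(X)$,
\begin{equation}\label{eq:norm}
 |F|\le G^{1/\qq}\ \text{a.e.}
 \quad\Longrightarrow\quad
 \rho_\qq(F)\le1+\|G\|_1\ \text{ and }\ \|F\|_\qq\le1+\|G\|_1 .
\end{equation}

\begin{definition}
Let $\sdot:X\to[0,\infty)$. We write $\sdot\in LH_0$ if there is a
constant $C_0$ such that
\[
 |s(x)-s(y)|\le\frac{C_0}{\log(1/d(x,y))}
 \qquad\text{when }0<d(x,y)<1/2,
\]
and $\sdot\in LH_\infty$ if there are constants $s_\infty$ and
$C_\infty$ such that
\[
 |s(x)-s_\infty|\le\frac{C_\infty}{\log(e+|x|)},\qquad x\in X.
\]
Finally, $LH=LH_0\cap LH_\infty$.
\end{definition}

Since balls have positive measure, $1/\pp\in LH_0$ implies that
$p_-\le p(x)\le p_+$ at every point. Apart from this remark,
log-H\"older continuity enters only through the next lemma.

\begin{lemma}\label{lem:swap}
Let $\sdot:X\to[0,1]$ belong to $LH$. If $B$ is a ball, $x,y\in B$, and
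\[
 w(x)+w(y)\le\tau\le4+\frac1{\mu(B)},
\]
then $\tau^{s(y)}\le C\tau^{s(x)}$.
\end{lemma}

\begin{proof}
We show that $|s(x)-s(y)|\,|\log\tau|\le C$. By symmetry we may assume
that $x\ne y$ and $|x|\le|y|$. Let
\[
 K=(e+|x|)\Big(e+\frac1{d(x,y)}\Big).
\]
The product of $|s(x)-s(y)|$ with the logarithm of the first factor is
bounded, by $LH_\infty$. Its product with the logarithm of the second
factor is bounded too, by $LH_0$ and because $0\le s\le1$. Thus
$|s(x)-s(y)|\log K\le C$.

The radius of $B$ exceeds $d(x,y)/(2A_0)$, so \eqref{eq:mass} gives
$1/\mu(B)\le CK^D$. Therefore $K^{-D-1}\le w(x)\le\tau\le CK^D$, and as
$K\ge e$ we conclude that $|\log\tau|\le C\log K$.
\end{proof}

\section{Proof of the strong type inequality}\label{sec:strong}

Theorem~\ref{thm:strong} rests on the following inequality between
numbers.

\begin{lemma}\label{lem:main}
Let $\sdot:X\to[0,1]$ belong to $LH$. If $B$ is a ball, $x,y\in B$, and
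$w(x)\le T\le3+1/\mu(B)$, then
\[
 u^{s(y)}\le C\,\big(u+w(y)+T\big)\,T^{s(x)-1}
 \qquad\text{for all }u\ge0 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:swap} applies to $\tau=w(y)+T$. Since $s-1\le0$ and
$T\le\tau\le u+\tau$,
\begin{equation}\label{eq:chain}
 \frac{u^{s(y)}}{u+\tau}\le(u+\tau)^{s(y)-1}\le\tau^{s(y)-1}
 \le C\tau^{s(x)-1}\le CT^{s(x)-1}.
\end{equation}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong} when $1/\pp\in LH$]
By homogeneity it suffices to show that $\rho_\pp(f)\le1$ implies
$\|M_\eta f\|_\qq\le C$. We have $0\le1/\qq\le1/p_--\eta<1-\eta$, so we
can fix a constant $1<r<\infty$ for which
\[
 \sdot=\frac{r}{(1-\eta)\,\qq}
\]
takes values in $[0,1]$. As an affine function of $1/\pp$, it belongs
to $LH$.

Let $h=|f|^{\pp/r}$ where $p<\infty$, and $h=0$ elsewhere. Then
$\|h\|_r\le1$. Since $|f|\le1$ a.e.\ where $p=\infty$, we also have
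\[
 |f|\le h^{r/\pp}=(h^r)^\eta\,\big(h^\sdot\big)^{1-\eta}
 \quad\text{a.e.}
\]
Hence, by H\"older's inequality, every ball $B$ satisfies
\begin{equation}\label{eq:holder}
 \mu(B)^\eta\avgint_B|f|\,d\mu
 \le\Big(\avgint_Bh(y)^{s(y)}\,d\mu(y)\Big)^{1-\eta}.
\end{equation}

Given $x\in B$, put
\begin{equation}\label{eq:T}
 T=w(x)+\avgint_B(h+w)\,d\mu .
\end{equation}
As $\avgint_Bh\,d\mu\le\mu(B)^{-1/r}\le1+1/\mu(B)$, we have
$w(x)\le T\le3+1/\mu(B)$. Apply Lemma~\ref{lem:main} with $u=h(y)$ and
average over $y\in B$. The average of $h+w+T$ is at most $2T$, so
\begin{equation}\label{eq:jensen}
 \avgint_Bh(y)^{s(y)}\,d\mu(y)\le CT^{s(x)}.
\end{equation}
Together with \eqref{eq:holder}, this gives
\begin{equation}\label{eq:ball}
 \mu(B)^\eta\avgint_B|f|\,d\mu\le C_1T^{r/q(x)}.
\end{equation}
Taking the supremum over the balls that contain $x$, we obtain
\[
 M_\eta f\le C_1G^{1/\qq},\qquad\text{where }G=\big(w+M(h+w)\big)^r.
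\]
Since $w\in L^1\cap L^\infty\subset L^r$, Theorem~\ref{thm:HL} shows
that $\|G\|_1\le C$. By \eqref{eq:norm}, $\|M_\eta f\|_\qq\le C$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:jensen} is the key estimate mentioned in the
Introduction, written for the concave powers $u^{s(y)}$. In this form an
infinite exponent is simply the value $s=0$, and \eqref{eq:chain} does
not distinguish it from any other.
\end{remark}

\subsection*{Spaces of finite measure}

It remains to treat the last assertion of Theorem~\ref{thm:strong}. The
proof above made no assumption on $\mu(X)$, so we need only check that
$1/\pp\in LH_\infty$ is automatic when $\mu(X)<\infty$. This follows
from the well-known fact that $X$ is then bounded, which can be seen as
follows. Let $|x|\ge1$ and $R=|x|/(2A_0)$. The ball $B(x,R)$ is disjoint
from $B(x_0,R)$, and by \eqref{eq:mass} its measure is at least some
$c>0$ independent of $x$. But $\mu(X\setminus B(x_0,R))\to0$ as
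$R\to\infty$, so $|x|$ is bounded. Hence $\log(e+|x|)$ is bounded, and
every bounded function belongs to $LH_\infty$. The proof of
Theorem~\ref{thm:strong} is complete.

\section{The weak type inequality}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. By the preceding paragraph we may
assume that $1/\pp\in LH$. For $B=B(z,R)$ let $B^*=B(z,5A_0^2R)$. By
\eqref{eq:doubling} there is a constant $L\ge1$ such that
$\mu(B^*)\le L\mu(B)$ for all $B$. By homogeneity it suffices to bound
$t\|\chi_{\{M_\eta f>t\}}\|_\qq$, uniformly in $t$, when
$\rho_\pp(f)\le1/L$.

Define $\sdot$ and $h$ as in Section~\ref{sec:strong}, but with $r=1$.
Then $\sdot\in LH$ takes values in $[0,1]$, $\|h\|_1\le1/L$, and
\eqref{eq:holder} holds. Let $B$ be a ball, let $x\in B^*$, and define
$T$ by \eqref{eq:T}, the average still being taken over $B$. Then
$w(x)\le T\le2+1/\mu(B^*)$, so Lemma~\ref{lem:main} applies to the ball
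$B^*$. Averaging over $y\in B$ as before, we get \eqref{eq:jensen}, and
therefore
\begin{equation}\label{eq:star}
 \mu(B)^\eta\avgint_B|f|\,d\mu
 \le C_1\Big(w(x)+\avgint_B(h+w)\,d\mu\Big)^{1/q(x)},
 \qquad x\in B^*.
\end{equation}

Fix $t>0$. Let $\mathcal F_n$ be the family of balls of radius at most
$n$ for which the left side of \eqref{eq:star} exceeds $C_1t$, and let
$E_n$ be their union. The sets $E_n$ increase to
$E=\{M_\eta f>C_1t\}$. By the basic covering lemma
\cite[Theorem~1.2]{H}, there are pairwise disjoint balls
$B_j\in\mathcal F_n$ such that each ball in $\mathcal F_n$ meets some
$B_j$ of at least half its radius. (The selection of the $B_j$ does not
use the triangle inequality, and there are countably many of them
because $\mu$ is $\sigma$-finite.) The quasi-triangle inequality then
gives $E_n\subset\bigcup_jB_j^*$. Hence, by \eqref{eq:star},
\[
 t\chi_{E_n}\le G^{1/\qq},\qquad\text{where }
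 G=w+\sum_j\chi_{B_j^*}\avgint_{B_j}(h+w)\,d\mu .
\]
Since the $B_j$ are disjoint, $\|G\|_1\le\|w\|_1+L\|h+w\|_1\le C$. By
\eqref{eq:norm}, $\rho_\qq(t\chi_{E_n})\le C$ with $C$ independent of
$n$ and $t$. Monotone convergence gives $\rho_\qq(t\chi_E)\le C$, and so
$t\|\chi_E\|_\qq\le C$. Replacing $t$ by $t/C_1$ finishes the proof of
Theorem~\ref{thm:weak}.

\begin{thebibliography}{99}

\bibitem{ADK}
D.~Adamadze, L.~Diening, and T.~Kopaliani.
\newblock Maximal operator on variable exponent spaces.
\newblock arXiv:2502.10313, 2025.

\bibitem{AHH}
T.~Adamowicz, P.~Harjulehto, and P.~H\"ast\"o.
\newblock Maximal operator in variable exponent Lebesgue spaces on
unbounded quasimetric measure spaces.
\newblock {\em Math. Scand.}, 116(1):5--22, 2015.

\bibitem{CCF}
C.~Capone, D.~Cruz-Uribe, and A.~Fiorenza.
\newblock The fractional maximal operator and fractional integrals on
variable $L^p$ spaces.
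\newblock {\em Rev. Mat. Iberoam.}, 23(3):743--770, 2007.

\bibitem{CW}
R.~R. Coifman and G.~Weiss.
\newblock {\em Analyse harmonique non-commutative sur certains espaces
homog\`enes}.
\newblock Lecture Notes in Math. 242. Springer, 1971.

\bibitem{CDF}
D.~Cruz-Uribe, L.~Diening, and A.~Fiorenza.
\newblock A new proof of the boundedness of maximal operators on
variable Lebesgue spaces.
\newblock {\em Boll. Unione Mat. Ital. (9)}, 2(1):151--173, 2009.

\bibitem{CF}
D.~Cruz-Uribe and A.~Fiorenza.
\newblock {\em Variable Lebesgue spaces. Foundations and harmonic
analysis}.
\newblock Birkh\"auser/Springer, 2013.

\bibitem{CFN}
D.~Cruz-Uribe, A.~Fiorenza, and C.~J. Neugebauer.
\newblock The maximal function on variable $L^p$ spaces.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 28:223--238, 2003.
Correction, 29:247--249, 2004.

\bibitem{CS}
D.~Cruz-Uribe and P.~Shukla.
\newblock The boundedness of fractional maximal operators on variable
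Lebesgue spaces over spaces of homogeneous type.
\newblock {\em Studia Math.}, 242(2):109--139, 2018. arXiv:1511.09456.

\bibitem{D}
L.~Diening.
\newblock Maximal function on generalized Lebesgue spaces
$L^{p(\cdot)}$.
\newblock {\em Math. Inequal. Appl.}, 7:245--253, 2004.

\bibitem{DHHMS}
L.~Diening, P.~Harjulehto, P.~H\"ast\"o, Y.~Mizuta, and T.~Shimomura.
\newblock Maximal functions in variable exponent spaces: limiting cases
of the exponent.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 34:503--522, 2009.

\bibitem{DHHR}
L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka.
\newblock {\em Lebesgue and Sobolev spaces with variable exponents}.
\newblock Lecture Notes in Math. 2017. Springer, 2011.

\bibitem{DS}
L.~Diening and S.~Schwarzacher.
\newblock On the key estimate for variable exponent spaces.
\newblock {\em Azerb. J. Math.}, 3(2), 2013.

\bibitem{FMS}
T.~Futamura, Y.~Mizuta, and T.~Shimomura.
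\newblock Sobolev embeddings for variable exponent Riesz potentials on
metric spaces.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 31(2):495--522, 2006.

\bibitem{GOR}
F.~Gon\c{c}alves, T.~Oikari, and T.~Roberts.
\newblock An $A_1$ characterization of the boundedness of the maximal
function on weighted variable Lebesgue spaces.
\newblock arXiv:2611.33058, 2026.

\bibitem{GPS1}
O.~Gorosito, G.~Pradolini, and O.~Salinas.
\newblock Boundedness of the fractional maximal operator on variable
exponent Lebesgue spaces: a short proof.
\newblock arXiv:0908.1421, 2009.

\bibitem{GPS2}
O.~Gorosito, G.~Pradolini, and O.~Salinas.
\newblock Boundedness of fractional operators in weighted variable
exponent spaces with non doubling measures.
\newblock {\em Czechoslovak Math. J.}, 60(135)(4):1007--1023, 2010.

\bibitem{H}
J.~Heinonen.
\newblock {\em Lectures on analysis on metric spaces}.
\newblock Universitext. Springer, 2001.

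\bibitem{MS}
R.~A. Mac\'{\i}as and C.~Segovia.
\newblock Lipschitz functions on spaces of homogeneous type.
\newblock {\em Adv. Math.}, 33:257--270, 1979.

\bibitem{Sh}
A.~Shalukhina.
\newblock The endpoints $p_-=1$ and $p_+=\infty$ for the maximal
operator on $L^{p(\cdot)}$ over spaces of homogeneous type.
\newblock arXiv:2610.33792, 2026.

\end{thebibliography}

\end{document}
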